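# The exact cobordism order is universal at every finite positive planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno and Zhou constructed monoidal functors from the exact cobordism category of contact manifolds to totally ordered sets, and proved that one of them, planarity, is surjective. We refine their hierarchy by a further monoidal functor, whose target contains every countable poset. In every dimension at least 5, every countable poset is then realized by exact cobordisms between connected Weinstein fillable contact manifolds. The planarities can be prescribed by any order-preserving map to the positive integers.

## 1. Introduction

Contact manifolds are closed and cooriented. Let $\mathfrak{Con}$ be the category of contact manifolds and exact cobordisms, with disjoint union as monoidal structure. Write $Y\preceq Y'$ if there is an exact cobordism with concave end $Y$ and convex end $Y'$.

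### Previous results

The main theorem of Moreno and Zhou [MZ, Theorems A and B] constructs three surjective monoidal functors to $\mathbb N\cup\{\infty\}$: algebraic planar torsion, planarity $\mathrm P$, and (conditionally, on $\mathrm P^{-1}(1)$) the order of semi-dilation. They assemble into a functor $\mathrm H_{\rm cx}$ to a well-ordered set. Planarity is surjective in every odd dimension $\ge3$. This gives an infinite strictly ascending chain for $\preceq$ [MZ, Theorem C], extending a three-dimensional result of Latschev and Wendl [LW].

The strongest related results I know are these.

* Zhou [Zh] realized every finite positive value of algebraic planar torsion in all dimensions $\ge5$. The hierarchy was extended to strong cobordisms in [MZ2].
* Gironella and Zhou [GZ] found a pair of $\preceq$-incomparable contact manifolds in each dimension $\ge3$. They credit the three-dimensional pair to Wendl.
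* Lazarev and Sylvan [LS] constructed infinite descending chains of Weinstein subdomains. Obstructing an exact cobordism between two boundaries is a different problem from obstructing an embedding of domains, because the cobordism may produce an unknown filling.

I know of no earlier infinite strictly descending chain for $\preceq$. A functor with well-ordered target cannot detect one.

### New results

For a symplectic manifold $W$, put
$$\mathrm{cs}(W)=\{\langle c_1(W),f_*[T^2]\rangle : f\colon T^2\to W\text{ continuous}\}\cap\mathbb Z_{>0}.$$
Precomposing with self-covers of $T^2$ shows that this set is closed under taking positive multiples.

Let $\mathcal D$ consist of all subsets of $\mathbb Z_{>0}$ closed under taking positive multiples, ordered by inclusion, together with an extra least element $\bot$. Its monoidal product is union, with $\bot$ absorbing. For a finite set $A\subset\mathbb Z_{>0}$, let $\langle A\rangle\in\mathcal D$ be the set of positive multiples of elements of $A$.

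A *semi-filling* of $Y$ is a Liouville domain $W$ such that $Y$ is a union of components of $\partial W$ and every component of $W$ meets $Y$. Define the *Chern spectrum*
$$\mathrm{CS}(Y)=\bigcup_{W\text{ a semi-filling of }Y}\mathrm{cs}(W),$$
with $\mathrm{CS}(Y)=\bot$ if there is no semi-filling.

**Theorem 1 (refined hierarchy).** $\mathrm{CS}\colon\mathfrak{Con}\to\mathcal D$ is a monoidal functor. In every odd dimension $\ge3$, the pair $(\mathrm P,\mathrm{CS})$ takes every value $(k,\langle A\rangle)$ with $k\in\mathbb Z_{>0}$ and $A$ finite.

In dimensions $\ge5$ these values can be realized compatibly with the order.

**Theorem 2 (splitting).** Let $n\ge3$. For $k\in\mathbb Z_{>0}$ and finite $A\subset\mathbb Z_{>0}$ there are connected Weinstein fillable contact $(2n-1)$-manifolds $Y(k,A)$ with
$$\mathrm P(Y(k,A))=k,\qquad \mathrm{CS}(Y(k,A))=\langle A\rangle,$$
such that the following are equivalent:

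1. there is an exact cobordism from $Y(k,A)$ to $Y(l,B)$;
2. there is a Weinstein cobordism from $Y(k,A)$ to $Y(l,B)$;
3. $k\le l$ and $\langle A\rangle\subset\langle B\rangle$.

**Theorem 3 (universality).** Let $n\ge3$, let $\Pi$ be any countable poset, and let $h\colon\Pi\to\mathbb Z_{>0}$ be any order-preserving map. There are connected Weinstein fillable contact $(2n-1)$-manifolds $Y_x$, $x\in\Pi$, such that
$$\mathrm P(Y_x)=h(x),\qquad Y_x\preceq Y_y\iff x\le y .$$
In dimension 3 the same holds, with disconnected $Y_x$, if every element of $\Pi$ has only finitely many elements below it.

The case $\Pi=\mathbb Z_{>0}$, $h=\mathrm{id}$ gives the ascending chain of [MZ]. Taking $h$ constant shows that, in dimensions $\ge5$, each level $\mathrm P^{-1}(k)$ with $1\le k<\infty$ contains every countable poset. In particular it contains infinite antichains, infinite descending chains and a copy of $\mathbb Q$. For $k\ge2$, the functor $\mathrm H_{\rm cx}$ is constant on this level.

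Neither countability nor monotonicity can be dropped. The map $h$ must preserve order because $\mathrm P$ is a functor. The poset must be countable because, by Gray stability, there are only countably many closed contact manifolds up to contactomorphism. Hence **in every odd dimension $\ge5$, a poset embeds in the exact cobordism order if and only if it is countable.**

No claim is made about the levels $\mathrm P=0$ and $\mathrm P=\infty$, or about arbitrary countable posets in dimension 3.

The main task is to control all exact fillings of $Y(k,A)$. We use two different families of holomorphic spheres to show that every class in $H^1(Y(k,A);\mathbb R)$ extends over any such filling. This allows us to glue on a non-exact cobordism and still obtain an exact symplectic filling of a subcritically fillable manifold, to which [BGZ] applies.

## 2. Conventions and quoted results

Let $S_k$ be the sphere with $k$ open discs removed, as a Weinstein domain, and let $\mathbb D=S_1$. Corners of products are rounded, and $\natural$ denotes boundary connected sum.

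An *exact embedding* $j\colon X\to X'$ of Liouville domains is a codimension-zero embedding into the interior such that $j^*\lambda_{X'}-c\lambda_X$ is exact for some $c>0$. We rescale so that $c=1$. Such an embedding gives $\partial X\preceq\partial X'$.

We use the following facts about planarity. None depends on the conditional part of [MZ].

* **(P1)** $\mathrm P$ is monotone for $\preceq$. Also $\mathrm P(Y\sqcup Y')=\max\{\mathrm P(Y),\mathrm P(Y')\}$ when both values are nonzero [MZ, Theorem A].
* **(P2)** If a Liouville domain $V$ has a perfect exhausting Morse function, then $\mathrm P(\partial(V\times S_k))\le k$ [MZ, Theorem 6.6].
* **(P3)** $\mathrm P(\partial (S_k^n))=k$ for $n\ge2$ [MZ, Corollary 6.8].
* **(P4)** $\mathrm P(L(p,1),\xi_{\rm std})=1$ [MZ, §7.2.2].

We also use a theorem of Barth, Geiges and Zehmisch [BGZ, Theorem 1.2(a)].

* **(BGZ)** Suppose that a connected contact $(2n-1)$-manifold has a subcritical Stein filling. Then its inclusion into any symplectically aspherical strong filling induces isomorphisms on $H_i(\,\cdot\,;\mathbb Z)$ for $i\le n-1$.

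For Weinstein handle theory, and the equivalence of Stein and Weinstein fillability, see [CE].

## 3. The functor CS

**Lemma 4.** $\mathrm{CS}$ is a monoidal functor.

*Proof.* Let $C$ be an exact cobordism from $Y$ to $Y'$, and let $W$ be a semi-filling of $Y$. By Stokes' theorem every component of $C$ meets $Y'$. After rescaling and inserting a piece of symplectization, $W\cup_YC$ is therefore a semi-filling of $Y'$. Its first Chern class restricts to that of $W$. Hence $\mathrm{CS}(Y)\le\mathrm{CS}(Y')$.

The disjoint union of semi-fillings of $Y_1$ and $Y_2$ is a semi-filling of $Y_1\sqcup Y_2$. Conversely, given a semi-filling $W$ of $Y_1\sqcup Y_2$, let $W_i$ be the union of its components that meet $Y_i$. Then $W_i$ is a semi-filling of $Y_i$, and $\mathrm{cs}(W)=\mathrm{cs}(W_1)\cup\mathrm{cs}(W_2)$ because $T^2$ is connected. This proves the product formula, including the cases involving $\bot$. Finally, $\mathrm{CS}(\emptyset)=\emptyset$. ∎

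## 4. The examples and their cobordisms

In this section $n\ge3$.

For $a\in\mathbb Z_{>0}$, attach two 1-handles $x,y$ to the 4-ball. Then attach a Weinstein 2-handle along a Legendrian knot homotopic to $[x,y]$ with rotation number $a$. Any rotation number can be reached by stabilization. The resulting domain $Q_a$ is homotopy equivalent to a torus $T_a$, and $\langle c_1(Q_a),[T_a]\rangle=a$ by [Go, Proposition 2.3].

Let $Q_A=\natural_{a\in A}Q_a$, with $Q_\emptyset$ the ball, and define
$$U_A=Q_A\times\mathbb D^{n-2},\qquad X(k,A)=S_k^n\,\natural\,U_A,\qquad Y(k,A)=\partial X(k,A).$$
Here $\mathbb D^m$ is the product of $m$ two-discs. We also need the $(2n-2)$-dimensional Weinstein domain
$$V(k,A)=S_k^{n-1}\,\natural\,(Q_A\times\mathbb D^{n-3}).$$

**Lemma 5.** Put $X=X(k,A)$ and $V=V(k,A)$. There are exact embeddings $j_1,j_2\colon X\to V\times S_k$ such that
$$H^1(X;\mathbb R)=j_1^*\mathrm{pr}_V^*H^1(V;\mathbb R)+j_2^*\mathrm{pr}_V^*H^1(V;\mathbb R).$$

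*Proof.* On $S_k^n$, let $j_i$ move the $i$-th factor to the last position and then include $S_k^{n-1}$ in $V$. On $U_A=(Q_A\times\mathbb D^{n-3})\times\mathbb D$, use the inclusion of the first factor in $V$ and a small disc in $S_k$. After shrinking by the Liouville flow, these are disjoint exact embeddings into the interior.

Join the boundaries of their images by an embedded arc in the complement. The arc is isotropic. By the isotropic neighbourhood theorem, the embedding extends symplectically to a neighbourhood in $X$ of the two summands and the core of the connecting 1-handle. The negative Liouville flow pushes $X$ into this neighbourhood. The resulting embedding is exact because $H^1(X)=H^1(S_k^n)\oplus H^1(U_A)$.

The image of $j_i^*\mathrm{pr}_V^*$ is the sum of $H^1(U_A)$ and the first cohomology of all factors of $S_k^n$ except the $i$-th. The two images therefore span. ∎

**Lemma 6.** $\mathrm P(Y(k,A))=k$.

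*Proof.* The standard handle decompositions of $S_k$ and $Q_A$ have zero cellular differential. Hence $V(k,A)$ has a perfect exhausting Morse function. By Lemma 5,
$$\partial(S_k^n)\preceq Y(k,A)\preceq\partial(V(k,A)\times S_k).$$
Apply (P1), (P2) and (P3). ∎

### Weinstein 2-handles in dimension at least six

Let $N$ be a connected Weinstein domain of dimension $2n\ge6$. Let $\Gamma(N)$ be the fundamental group of the unit circle bundle of $\det_{\mathbb C}TN$. The class $z$ of the fibre is central.

A Weinstein 2-handle is attached along an isotropic circle with a trivialized conformal symplectic normal bundle. Together with the tangent vector and the Liouville field, this trivializes $TN$ along the circle. We obtain a conjugacy class $r$ in $\Gamma(N)$, which we call the *relator* of the handle. The trivialization of the determinant extends over the handle, so attaching the handle replaces $\Gamma(N)$ by $\Gamma(N)/\langle\!\langle r\rangle\!\rangle$. We need three standard facts.

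**(H1)** *Any finite list of relators is realized by a framed isotropic link, which is unique up to isotopy.*

Indeed, $(N,\partial N)$ is 2-connected and $SU(n-1)$ is simply connected. So conjugacy classes in $\Gamma(N)$ correspond to free homotopy classes of loops in the unitary frame bundle of the contact structure on $\partial N$. Such loops, and homotopies between them, give formal framed isotropic links and isotopies. There is no further obstruction, since a generic homotopy of links in dimension $\ge5$ is an isotopy and $S^{2n-2}$ is 2-connected. As $1<n-1$, Gromov's parametric h-principle for subcritical isotropic embeddings applies [CE, Chapter 7].

**(H2)** *Attaching a 1-handle $x$, and then a 2-handle with relator $xw^{-1}$ where $w\in\Gamma(N)$, gives a domain deformation equivalent to $N$.*

By (H1) we may choose the attaching circle to cross the belt sphere of $x$ once, transversely. The cancellation theorem then applies [CE, Chapter 12].

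**(H3)** *If 2-handles with trivial relators are attached to $N$, one can attach Weinstein 3-handles to obtain a domain deformation equivalent to $N$.*

Since $3\le n$, we can create the required number of disjoint cancelling pairs of 2- and 3-handles in a collar of $\partial N$ [CE, Chapter 12]. The inclusion of $N$ in the resulting domain is a homotopy equivalence, so the relators of the created 2-handles are trivial. By (H1), their framed attaching link is isotopic to the given one.

**Lemma 7.** If $k\le l$ and $\langle A\rangle\subset\langle B\rangle$, there is a Weinstein cobordism from $Y(k,A)$ to $Y(l,B)$.

*Proof.* The surface $S_l$ is obtained from $S_k$ by attaching 1-handles. Hence $S_l^n$ is obtained from $S_k^n$ by attaching the corresponding product handles. Handle attachments commute with boundary connected sum. It therefore suffices to obtain $U_B$, up to deformation, by attaching handles to $U_A$.

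The domain $U_A$ has one 0-handle and, for each $a\in A$, two 1-handles $x_a,y_a$ and one 2-handle. The relator of that 2-handle is $[x_a,y_a]z^{m}$ for some $m$. We have $m=\pm a$, because the determinant circle bundle has Euler number $a$ on $T_a$. After interchanging $x_a,y_a$ and reversing the circle if necessary, the relator is
$$r_a=[x_a,y_a]z^{-a}.$$
Likewise, $U_B$ has 1-handles $u_b,v_b$ and relators $[u_b,v_b]z^{-b}$.

For each $a\in A$ write $a=d(a)\,b(a)$ with $b(a)\in B$. Attach to $U_A$ the 1-handles $u_b,v_b$, and then 2-handles with relators
$$[u_b,v_b]z^{-b}\quad(b\in B),\qquad x_au_{b(a)}^{-d(a)},\quad y_av_{b(a)}^{-1}\quad(a\in A).$$
Call the result $N'$. We regard all of its 2-handles as attached along one link in the boundary of its 1-handlebody.

Let $N$ be obtained from $N'$ by omitting the 2-handles $r_a$. By (H2), $N$ is deformation equivalent to $U_B$. Since $z$ is central, in $\Gamma(N)$ we have
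$$[x_a,y_a]=[u_{b(a)}^{d(a)},v_{b(a)}]=z^{d(a)b(a)}=z^a.$$
Thus $N'$ is obtained from $N$ by attaching 2-handles with trivial relators. By (H3), attaching 3-handles to $N'$ gives a domain deformation equivalent to $U_B$. ∎

## 5. Extending cohomology classes over an unknown filling

Let $j\colon X\to M$ be a codimension-zero symplectic embedding of a Liouville domain into the interior of a symplectic manifold. Let $W$ be a semi-filling of $Y=\partial X$. After rescaling $W$ and adding a piece of symplectization, we may assume that $\lambda_W=\lambda_X$ on a collar of $Y$. We can then form the symplectic manifold
$$M_W=(M\setminus\operatorname{int}j(X))\cup_YW.$$

**Lemma 8.** Suppose that $\omega_M=d\lambda$ and that the class $[j^*\lambda-\lambda_X]|_Y\in H^1(Y;\mathbb R)$ extends to $W$. Then the symplectic form of $M_W$ is exact.

*Proof.* The closed form $j^*\lambda-\lambda_X$, restricted to a small collar of $Y$, extends to a closed form $\eta$ on $W$. The forms $\lambda_W+\eta$ and $\lambda$ glue to a primitive. ∎

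The next proposition uses McDuff's degree method [Mc2] and the capping argument of Bowden, Gironella and Moreno [BGM]. Statements of this type for strong fillings are proved with virtual techniques in [BGM] and [Zh]. In our case classical transversality suffices, and we give the proof.

**Proposition 9.** Let $n\ge2$, and let $V$ be a Weinstein domain of dimension $2n-2$ with connected boundary. Let $j\colon X\to V\times S_k$ be an exact embedding of a connected Weinstein domain, and let $W$ be a semi-filling of $Y=\partial X$. Then:

(a) $\partial W=Y$;

(b) if $n\ge3$, then $(j^*\mathrm{pr}_V^*\alpha)|_Y$ extends to $W$ for every $\alpha\in H^1(V;\mathbb R)$.

*Proof.* Since $n\ge2$, the manifold $Y$ is connected, and hence so is $W$.

**Step 1: capping.** Cap $S_k$ symplectically to $\mathbb P^1$ by discs centred at $p_1,\dots,p_k$. Let $\widehat V$ be the completion of $V$. Let $Z$ be $(\widehat V\times\mathbb P^1)_W$ with an open cylindrical end $E'$ attached along $\partial W\setminus Y$. The manifold $Z$ is connected. Put
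$$D_i=\widehat V\times\{p_i\},\qquad E=(\widehat V\setminus V)\times\mathbb P^1,\qquad O=\operatorname{int}\,(V\times S_k)_W .$$
The Liouville form of $S_k$ extends to a primitive of the area form on $\mathbb P^1\setminus\{p_1,\dots,p_k\}$. Since $j$ is exact, Lemma 8 shows that $\omega$ is exact on $Z\setminus\bigcup_i D_i$. It is also exact on each $D_i$.

Fix a compatible almost complex structure $J_V$ on $\widehat V$ that is cylindrical outside $V$. We use compatible structures $J$ on $Z$ that are cylindrical on $\overline{E'}$ and equal to $J_V\oplus i$ on the rest of $Z\setminus O$.

A holomorphic sphere that meets $E$ or $E'$ is contained in that end, by the maximum principle for the radial coordinate. By exactness, no nonconstant sphere meets $E'$. Likewise, exactness of $\widehat V$ shows that a nonconstant sphere which meets $E$, or misses $O$, covers a *vertical* sphere $\{v\}\times\mathbb P^1$ with $v\notin\operatorname{int}V$.

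The vertical spheres have holomorphically trivial normal bundle and are regular. They represent a single class $F$, with $c_1(F)=2$ and $F\cdot D_i=1$.

**Step 2: the moduli space.** Let $\overline{\mathcal M}$ be the space of genus-zero stable maps in class $F$ with one marked point.

By exactness, each nonconstant component of such a map meets some $D_i$ and is contained in none. All intersections with $D_i$ are positive, since $J$ is a product near $D_i$. The total intersection number with each $D_i$ is one. Therefore every nonconstant component is simple, and different nonconstant components have different images. So every element of $\overline{\mathcal M}$ is a simple stable map in the sense of [MS, §6.1].

A vertical sphere meets every $D_i$. Hence an element of $\overline{\mathcal M}$ either is a single vertical sphere, or has all its nonconstant components passing through $O$.

We can thus achieve transversality by choosing $J$ generic in $O$ [MS, Theorem 6.2.6 and Remark 3.2.3]. The irreducible curves then form an oriented manifold $\mathcal M$ of dimension
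$$2n+2c_1(F)+2-6=2n.$$
The complement $\overline{\mathcal M}\setminus\mathcal M$ is a countable union of smooth strata of dimension at most $2n-2$. By Step 1 and Gromov compactness, the evaluation map $\mathrm{ev}\colon\overline{\mathcal M}\to Z$ is proper. It is a diffeomorphism over $E$, and it misses $E'$.

**Step 3: proof of (a).** A generic path between generic points of $Z$ misses the images of the lower strata. Its fibre product with $\mathcal M$ is a compact oriented 1-manifold. So the signed number of preimages of a generic point is constant on $Z$. This number is $\pm1$ on $E$ and would be $0$ on $E'$. Hence $E'$ is empty.

**Step 4: proof of (b).** It suffices to treat an integral class $\alpha$. Represent it by a smooth map $g\colon\widehat V\to S^1$.

Each stable map meets $D_1$ in exactly one point, transversely. This point defines a map $q\colon\overline{\mathcal M}\to D_1=\widehat V$. The map $q$ is continuous, because Gromov convergence implies Hausdorff convergence of images. It is smooth on each stratum by the implicit function theorem.

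Choose $t\in S^1$ that is a regular value of $g$ and of $g\circ q$ on every stratum, and put $\overline{\mathcal N}=(g\circ q)^{-1}(t)$. Then $\mathcal N=\overline{\mathcal N}\cap\mathcal M$ is an oriented $(2n-1)$-manifold. The other strata of $\overline{\mathcal N}$ have dimension at most $2n-3$, and $\mathrm{ev}|_{\overline{\mathcal N}}$ is proper.

For a generic loop in $Z$, count its intersections with $\mathrm{ev}|_{\mathcal N}$ with signs. Suppose that a union of such loops bounds a map from a compact oriented surface. After a perturbation relative to its boundary, the surface is transverse to $\mathrm{ev}|_{\mathcal N}$. It also misses the images of the other strata of $\overline{\mathcal N}$, since $2+(2n-3)<2n$. The fibre product is then a compact oriented 1-manifold, so the count on the boundary vanishes. The count therefore defines a class $\beta\in H^1(Z;\mathbb Z)$.

Over $E$, the space $\mathcal N$ is $(g^{-1}(t)\setminus V)\times\mathbb P^1$. After changing the sign of $\beta$ if necessary, $\beta|_E=\mathrm{pr}_{\widehat V}^*\alpha$.

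Now let $C=(\widehat V\times\mathbb P^1)\setminus\operatorname{int}j(X)$, a subset of $Z$ containing both $E$ and $Y$. The manifold $\widehat V\times\mathbb P^1$ is obtained from $C$ by attaching the dual handles of $X$, which have index at least $n\ge3$. So projection induces $H^1(V)\cong H^1(C)$. The restriction $H^1(V)\to H^1(\partial V)=H^1(E)$ is injective, because $V$ is Weinstein of dimension at least 4. Hence $H^1(C)\to H^1(E)$ is injective, and $\beta|_C=\mathrm{pr}_{\widehat V}^*\alpha$. The class $\beta|_W$ is the required extension. ∎

## 6. Proof of Theorem 2

**Proposition 10.** For $n\ge3$, $\mathrm{CS}(Y(k,A))=\langle A\rangle$.

*Proof.* Write $X=X(k,A)$, $Y=\partial X$ and $V=V(k,A)$. The tori $T_a$ in $X$ show that $\langle A\rangle\subset\mathrm{CS}(Y)$. For the reverse inclusion, let $W$ be any semi-filling of $Y$.

Apply Proposition 9 to both embeddings of Lemma 5. We find that $\partial W=Y$, and that the restriction to $Y$ of *every* class in $H^1(X;\mathbb R)$ extends to $W$.

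Embed $S_k$ symplectically in the interior of a large disc $\mathbb D$. Composing with $j_1$ gives a symplectic embedding
$$j\colon X\to M:=V\times\mathbb D,$$
which in general is not exact. By the previous paragraph, Lemma 8 nevertheless applies. Thus $M_W$ is a strong filling of $\partial M$ with exact symplectic form. In particular it is symplectically aspherical.

The domain $M$ is subcritical: its handles have index at most $n-1$. Hence $H_i(\partial M)\to H_i(M)$ is an isomorphism for $i\le n-1$. By (BGZ), the inclusion
$$\iota\colon V\cong V\times\{\mathrm{pt}\}\subset\partial M\subset M_W$$
induces isomorphisms on $H_1$ and $H_2$. Also $\iota^*c_1(M_W)=c_1(V)$, since $M_W$ and $M$ agree near their boundary.

We have $V\simeq S_k^{n-1}\vee\bigvee_{a\in A}T_a$, and $c_1(V)$ vanishes on the first summand. Given $f\colon T^2\to W\subset M_W$, write
$$f_*[T^2]=\iota_*\Big(\tau+\sum_{a\in A}n_a[T_a]\Big),\qquad \tau\in H_2(S_k^{n-1};\mathbb Z),\quad n_a\in\mathbb Z.$$
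Then $\langle c_1(W),f_*[T^2]\rangle=\sum_a n_a\,a$.

We claim that at most one $n_a$ is nonzero. Choose $\xi_a,\eta_a\in H^1(M_W;\mathbb Q)$ whose pullbacks under $\iota$ form the standard basis of $H^1(T_a)$ and vanish on the other wedge summands. Then
$$\langle f^*\xi_b\cup f^*\eta_a,[T^2]\rangle=\delta_{ab}\,n_a,\qquad \langle f^*\xi_b\cup f^*\xi_a,[T^2]\rangle=0 .$$
If $n_a\ne0$, then $f^*\xi_a$ and $f^*\eta_a$ form a basis of $H^1(T^2;\mathbb Q)$. For $b\ne a$, the class $f^*\xi_b$ pairs trivially with this basis. Hence $f^*\xi_b=0$, and so $n_b=0$. This proves the claim.

The Chern number of $f$ is therefore zero or a multiple of some $a\in A$. Thus $\mathrm{cs}(W)\subset\langle A\rangle$. ∎

*Proof of Theorem 2.* The values of $\mathrm P$ and $\mathrm{CS}$ are given by Lemma 6 and Proposition 10. The implication (1)⇒(3) follows from (P1) and Lemma 4. The implication (3)⇒(2) is Lemma 7, and (2)⇒(1) is immediate. ∎

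Together with Lemma 4, this also proves Theorem 1 in dimensions $\ge5$.

**Example.** The 2-handle of $U_{\{a\}}$ has two possible smooth framings, distinguished by $w_2=a\bmod 2$. So $Y(1,\{2m\})$ is diffeomorphic to $T^2\times S^{2n-3}$. This single manifold therefore carries subcritically fillable contact structures $\xi_m$, $m\ge1$, with $\xi_m\preceq\xi_{m'}$ if and only if $m'$ divides $m$. The sequence $\xi_1,\xi_2,\xi_4,\dots$ is strictly descending, and the $\xi_p$ with $p$ prime form an antichain.

## 7. Proof of Theorem 3 in dimensions at least five

The following lemma is known from the theory of graph homomorphisms; see Fiala, Hubička and Long [FHL], and [FHLN]. We include its short proof.

**Lemma 11.** For every countable poset $\Pi$ there are finite sets $A_x\subset\mathbb Z_{>0}$, $x\in\Pi$, such that $x\le y$ if and only if $\langle A_x\rangle\subset\langle A_y\rangle$.

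*Proof.* Enumerate $\Pi$ as $x_1,x_2,\dots$, and let $p_r$ be the $r$-th prime. Put
$$m_i=\prod_{r\le i,\ x_i\le x_r}p_r,\qquad A_{x_i}=\{m_s : s\le i,\ x_s\le x_i\}.$$
Note that $p_i\mid m_i$ and $m_i\in A_{x_i}$.

Suppose that $x_i\le x_j$, and take $s\le i$ with $x_s\le x_i$. Then $x_s\le x_j$. If $s\le j$, then $m_s\in A_{x_j}$. If $s>j$, then every $r\le j$ with $x_j\le x_r$ satisfies $r\le s$ and $x_s\le x_r$, so $m_j\mid m_s$. In both cases $m_s\in\langle A_{x_j}\rangle$.

Conversely, suppose that $\langle A_{x_i}\rangle\subset\langle A_{x_j}\rangle$. Then $m_s\mid m_i$ for some $s$ with $x_s\le x_j$. Hence $p_s\mid m_i$, which gives $x_i\le x_s\le x_j$. ∎

Now set $Y_x=Y(h(x),A_x)$, which has planarity $h(x)$. If $x\le y$, then $h(x)\le h(y)$ and $\langle A_x\rangle\subset\langle A_y\rangle$, so Theorem 2 gives a Weinstein cobordism from $Y_x$ to $Y_y$. If $Y_x\preceq Y_y$, then Theorem 2 gives $\langle A_x\rangle\subset\langle A_y\rangle$, so $x\le y$. ∎

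## 8. Dimension three

The three-dimensional statements follow from McDuff's classification theorems.

**Lemma 12.** For $a,k\ge1$,
$$\mathrm{CS}(L(a+2,1),\xi_{\rm std})=\langle\{a\}\rangle,\qquad \mathrm{CS}(\partial(S_k^2))=\emptyset .$$

*Proof.* The standard $L(p,1)$ is planar, so its semi-fillings have connected boundary [Et]. By [Mc1, Theorem 1.7], an exact filling is diffeomorphic to the disc bundle of Euler number $-p$ over $S^2$, or, when $p=4$, to a rational homology ball. The latter contributes nothing to $\mathrm{CS}$.

In the former case, $c_1$ takes the value $\pm(p-2)$ on the generating sphere. Indeed, this holds for the standard Stein filling, and $c_1^2-2\chi-3\sigma$ depends only on the contact boundary [Go, §4]. A spherical class is also represented by a torus, so the first formula follows.

Now let $W$ be a semi-filling of $\partial(S_k^2)$. By attaching 1-handles, embed $S_k$ exactly in a surface with connected boundary. Proposition 9(a) then shows that $W$ has no other boundary component.

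The closed symplectic manifold $Z=(\mathbb P^1\times\mathbb P^1)_W$ contains the square-zero symplectic spheres $F_i=\{p_i\}\times\mathbb P^1$ and $G_i=\mathbb P^1\times\{p_i\}$. By [Mc1] (see [We, Theorem D]), $F_1$ is a fibre of a genus-zero symplectic Lefschetz fibration on $Z$, whose singular fibres consist of two exceptional spheres. In particular $b^+(Z)=1$, so orthogonal classes of square zero are proportional. Since $F_i\cdot G_j=1$, all $F_i$ have the same rational class $F$, and all $G_i$ have the same rational class $G$.

By Lemma 8, $\omega$ is exact on the complement of these spheres. Hence $\mathrm{PD}[\omega]=sF+tG$ for some real $s,t$, and $t=\omega(F)$. A component $e$ of a singular fibre would satisfy both $\omega(e)=t\,(e\cdot G_1)\in t\mathbb Z$ and $0<\omega(e)<t$. So there is no singular fibre, and $F,G$ span $H_2(Z;\mathbb Q)$.

Every class coming from $W$ is orthogonal to $F$ and $G$, so it vanishes in $H_2(Z;\mathbb Q)$. Thus $\mathrm{cs}(W)=\emptyset$. ∎

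Define the Weinstein fillable contact 3-manifold
$$Y^3(k,A)=\partial(S_k^2)\sqcup\bigsqcup_{a\in A}L(a+2,1).$$
It has $\mathrm P=k$ by (P1), (P3) and (P4), and $\mathrm{CS}=\langle A\rangle$ by Lemmas 4 and 12. This completes the proof of Theorem 1.

Finally, suppose that every element of $\Pi$ has finitely many elements below it. Choose distinct primes $p_x$, $x\in\Pi$, and put
$$Y_x=Y^3\big(h(x),\{p_w:w\le x\}\big).$$
If $x\le y$, we obtain a cobordism from $Y_x$ to $Y_y$ as the disjoint union of the cobordism from $\partial(S_{h(x)}^2)$ to $\partial(S_{h(y)}^2)$, cylinders on the common lens spaces, and fillings of the additional lens spaces. Conversely, $Y_x\preceq Y_y$ implies $p_x\in\mathrm{CS}(Y_y)$, and hence $x\le y$. This completes the proof of Theorem 3. ∎
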